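\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,microtype,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{primedthm}{Theorem \ref{thm:S}'}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A note on resultants and logarithmic equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schefer showed that Bilu's equidistribution theorem fails for the test function $\log|z-\kappa|$ whenever $\kappa$ is algebraic, has absolute value one and is not a root of unity. We give a short proof of his theorem and of its $p$-adic analogue. It uses the parallelepiped spanned by the rows of a Sylvester matrix twice, once for counting and once for rounding. For the sequence we obtain, the averages over the conjugates converge, and their limit is the smallest possible.
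\end{abstract}

\section{Introduction}
The Mahler measure of a nonzero polynomial $P=a(X-z_1)\cdots(X-z_d)\in\mathbb C[X]$ is
$$M(P)=\exp\int_0^1\log|P(e^{2\pi it})|\,dt=|a|\prod_{i=1}^d\max\{1,|z_i|\}.$$
An algebraic number $\alpha$ is a root of exactly one irreducible $P\in\mathbb Z[X]$ with positive leading coefficient, its $\mathbb Z$-minimal polynomial, and its height is $h(\alpha)=\log M(P)/\deg P$. By Kronecker's theorem, $h(\alpha)>0$ unless $\alpha$ is zero or belongs to the group $\mu_\infty$ of roots of unity. A sequence is called strict if it takes no value infinitely often. The conjugates of numbers of small height are described by Theorem 1.1 in \cite{Bilu}.

\begin{theorem}[Bilu]\label{thm:Bilu}
If $(\alpha_n)$ is a strict sequence of nonzero algebraic numbers with $h(\alpha_n)\to0$ and $f:\mathbb C\setminus\{0\}\to\mathbb R$ is continuous and bounded, then
\begin{equation}\label{eq:Bilu}
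\frac1{[\mathbb Q(\alpha_n):\mathbb Q]}\sum_{\sigma:\mathbb Q(\alpha_n)\to\mathbb C}f(\sigma(\alpha_n))\longrightarrow\int_0^1f(e^{2\pi it})\,dt.
\end{equation}
\end{theorem}

We are concerned with the unbounded function $f(z)=\log|z-\kappa|$ for algebraic $\kappa$. For a place $\nu$ of $\mathbb Q$ and non-conjugate algebraic numbers $\alpha,\kappa\in\overline{\mathbb Q_\nu}$, where $\overline{\mathbb Q_\infty}=\mathbb C$, put
$$L_\nu(\alpha,\kappa)=\frac1{[\mathbb Q(\alpha):\mathbb Q]}\sum_{\sigma:\mathbb Q(\alpha)\to\overline{\mathbb Q_\nu}}\log|\sigma(\alpha)-\kappa|_\nu.$$
For $\kappa\in\mu_\infty$ the convergence \eqref{eq:Bilu} persists, by Th\'eor\`eme 1.2 of Chambert-Loir and Thuillier \cite{CLT}. Autissier \cite{Aut} found that it can fail for $\kappa=2$. In Theorem 1.12 \cite{BM}, R.~Baker and D.~Masser extended this to every $\kappa\ne0$ off the unit circle, and they asked about the points on the circle. There the integral is zero, and Schefer answered their question in Theorem 3 \cite{Sch}.

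\begin{theorem}[Schefer]\label{thm:S}
Suppose that $\kappa\in\mathbb C\setminus\mu_\infty$ is algebraic of degree $d$ with $|\kappa|=1$, and let $\nu=\infty$. Then some strict sequence $(\alpha_n)$ of algebraic numbers, none of them conjugate to $\kappa$, satisfies $h(\alpha_n)\to0$ and
$$-d(h(\kappa)+\log2)\le\liminf_{n\to\infty}L_\nu(\alpha_n,\kappa)\le\limsup_{n\to\infty}L_\nu(\alpha_n,\kappa)\le-h(\kappa)<0.$$
\end{theorem}

\paragraph{The $p$-adic analogue.} The finite places are covered by Theorem 3' \cite{Sch}.

\begin{primedthm}[Schefer]
Suppose that $\kappa\in\overline{\mathbb Q_p}\setminus\mu_\infty$ is algebraic of degree $d$ over $\mathbb Q$ with $|\kappa|_p=1$. Then the conclusion of Theorem \ref{thm:S} holds with $\nu=p$.
\end{primedthm}

The purpose of this note is to give a simpler proof of both theorems. The argument yields the following more precise statement.

\begin{theorem}\label{thm:main}
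Let $\nu$ be a place of $\mathbb Q$, let $\kappa\in\overline{\mathbb Q_\nu}\setminus\mu_\infty$ be algebraic with $|\kappa|_\nu=1$, and put $d=[\mathbb Q(\kappa):\mathbb Q]$ and $\ell=[\mathbb Q_\nu(\kappa):\mathbb Q_\nu]$. For every large integer $m$ there is an algebraic number $\alpha_m$ of degree $m$ with
$$h(\alpha_m)=O\left(\frac{\log m}m\right)\qquad\text{and}\qquad L_\nu(\alpha_m,\kappa)=-\frac d\ell\,h(\kappa)+O\left(\frac{\log m}m\right).$$
The implied constants depend only on $\kappa$ and $\nu$.
\end{theorem}

\paragraph{Proof strategy for Theorem \ref{thm:main}.} If $\alpha$ is a root of a polynomial $T\in\mathbb Z[X]$ that is irreducible over $\mathbb Q$ and has leading coefficient $t$, then
\begin{equation}\label{eq:avg}
L_\nu(\alpha,\kappa)=\frac{\log|T(\kappa)|_\nu-\log|t|_\nu}{\deg T}.
\end{equation}
So, as in \cite{Sch}, we look for a $T$ with moderate coefficients which is exponentially small at $\kappa$.

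Let $P$ be the $\mathbb Z$-minimal polynomial of $\kappa$. The rows of the Sylvester matrix of $P$ and $X^n-2$ span a parallelepiped containing about $M(P)^n$ integer polynomials. These have bounded coefficients and distinct values at $\kappa$. By the box principle, the difference $A$ of two of them is exponentially small at $\kappa$. We then move a fixed Eisenstein polynomial into the Sylvester parallelepiped of $P$ and $A$, dilated by $4$ or $9$, and this gives $T$.

The only earlier proof we know is that of \cite{Sch}. It works at powers $\kappa^n$, uses the linear forms theorems of Minkowski and of Mahler, and excludes the value zero by comparing Mahler measures. It then extracts an irreducible factor with a generalised Eisenstein criterion and estimates the cofactor. None of these steps is needed here: $A(\kappa)$ is a difference of distinct numbers, and $T$ itself is irreducible. We keep the use of Liouville's inequality for the lower bound.

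Both of our steps have precedents in other settings. The growth of $\Res(P,X^n-1)$ in terms of $M(P)$ goes back to Lehmer \cite{Leh}. Breuillard and Varj\'u relate $M(P)$ to the number of values at $\kappa$ of polynomials with coefficients in $\{0,1\}$, see Theorem 1 in \cite{BV}. The device of obtaining an Eisenstein polynomial by rounding in a basis of small polynomials is taken from Smith \cite{Smi} and from Orloski and Talebizadeh Sardari \cite{OS}. In our situation the Sylvester matrix supplies such a basis.

\paragraph{Organisation of the article.} Section 2 proves three elementary lemmas, and Section 3 contains the construction. The appendix, which is not part of the proof, shows that the constant $-\frac d\ell h(\kappa)$ cannot be lowered.

\section{Preparation}
From now on $\nu,\kappa,d,\ell$ are as in Theorem \ref{thm:main}, and the constants in $\ll$ and $O(\cdot)$ depend only on $\kappa$ and $\nu$. We normalise $|p|_p=1/p$. Let $P$ be the $\mathbb Z$-minimal polynomial of $\kappa$ and put $M=M(P)=e^{dh(\kappa)}>1$. For $F\in\mathbb R[X]$ we write $\|F\|$ for the maximum and $|F|_1$ for the sum of the absolute values of the coefficients.

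\begin{definition}
Let $Q\in\mathbb Z[X]$ have degree $n\ge1$ and satisfy $Q(\kappa)\neq0$. Consider the linear combinations of
\begin{equation}\label{eq:basis}
P,\ XP,\ \dots,\ X^{n-1}P,\quad Q,\ XQ,\ \dots,\ X^{d-1}Q.
\end{equation}
Those with integer coefficients form the set $\Lambda(Q)$, and those with coefficients in $[0,1)$ form the set $\Pi(Q)$.
\end{definition}

\begin{lemma}\label{lem:Syl}
For such a $Q$ the following hold.
\begin{enumerate}
\item[(i)] Every real polynomial of degree less than $n+d$ is congruent modulo $\Lambda(Q)$ to exactly one element of $\Pi(Q)$.
\item[(ii)] The set $\Pi(Q)\cap\mathbb Z[X]$ has $|\Res(P,Q)|$ elements, and their values at $\kappa$ are pairwise distinct.
\item[(iii)] Every $F\in\Pi(Q)$ satisfies $\|F\|\le|P|_1+d\|Q\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify the real polynomials of degree less than $n+d$ with $\mathbb R^{n+d}$. The vectors \eqref{eq:basis} are the rows of the Sylvester matrix. Its determinant is $\pm\Res(P,Q)$, which is nonzero because $P$ is irreducible and $Q(\kappa)\ne0$. Hence $\Lambda(Q)$ is a sublattice of $\mathbb Z^{n+d}$ of index $|\Res(P,Q)|$ with fundamental parallelepiped $\Pi(Q)$. This gives (i) and the count in (ii).

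If $F,G\in\Pi(Q)\cap\mathbb Z[X]$ agree at $\kappa$, then Gauss's lemma gives $F-G=UP$ with $U\in\mathbb Z[X]$ and $\deg U<n$. So $F-G\in\Lambda(Q)$, and $F=G$ by (i).

For (iii), the shifts of $P$ together contribute at most $|P|_1$ to any given coefficient, and each of the $d$ shifts of $Q$ contributes at most $\|Q\|$.
\end{proof}

The other two lemmas are the box principle and Liouville's inequality.

\begin{lemma}\label{lem:box}
Among any $N\ge2$ distinct elements of $\mathbb Q_\nu(\kappa)$ of absolute value at most $1$, there are two at distance $\ll N^{-1/\ell}$.
\end{lemma}
\begin{proof}
If $\nu=\infty$, then $\ell=2$ since $\kappa\ne\pm1$. Let $\delta\le 2$ be the least distance. The open discs of radius $\delta/2$ around the points are disjoint and lie in a disc of radius $2$, so $N\delta^2/4\le4$.

If $\nu=p$, the valuation ring $\mathcal O$ of $\mathbb Q_p(\kappa)$ is a free $\mathbb Z_p$-module of rank $\ell$. Choose $k\ge0$ with $p^{k\ell}<N\le p^{(k+1)\ell}$. Two of the points are congruent modulo $p^k\mathcal O$, so their distance is at most $p^{-k}\le pN^{-1/\ell}$.
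\end{proof}

\begin{lemma}\label{lem:Liou}
If $T\in\mathbb Z[X]$ has degree $m$ and $T(\kappa)\ne0$, then $|T(\kappa)|_\nu^\ell\ge|T|_1^{-d}M^{-m}$.
\end{lemma}
\begin{proof}
Let $w$ run over the places of $\mathbb Q(\kappa)$, with local degrees $d_w$ and with $|\cdot|_w$ extending a standard absolute value of $\mathbb Q$. Put $B_w=\max\{1,|\kappa|_w\}^m$ for finite $w$ and $B_w=|T|_1\max\{1,|\kappa|_w\}^m$ for infinite $w$. Then $|T(\kappa)|_w\le B_w$ and $B_w\ge1$. The place given by $|\cdot|_\nu$ has local degree $\ell$. The product formula and the usual identity $M=\prod_w\max\{1,|\kappa|_w\}^{d_w}$, see Chapter 1 of \cite{BG}, now give
\[1=\prod_w|T(\kappa)|_w^{d_w}\le|T(\kappa)|_\nu^\ell\prod_wB_w^{d_w}=|T(\kappa)|_\nu^\ell\,|T|_1^d\,M^m.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{thm:S}, \ref{thm:S}' and \ref{thm:main}}
We first count, to find a polynomial that is small at $\kappa$, and then round, to find an irreducible one.

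\begin{lemma}\label{lem:count}
For every large $n$ there is an $A\in\mathbb Z[X]$ of degree $n+d$ with $\|A\|\ll1$ and $0<|A(\kappa)|_\nu\ll nM^{-n/\ell}$.
\end{lemma}
\begin{proof}
Take $Q=X^n-2$ and write $P=a(X-z_1)\cdots(X-z_d)$ over $\mathbb C$. We have $|z_i^n-2|\ge1$ if $|z_i|\le1$, and $|z_i^n-2|\ge|z_i|^n/2$ if $|z_i|>1$ and $n$ is large. Therefore
$$N:=|\Res(P,Q)|=a^n\prod_{i=1}^d|z_i^n-2|\ge2^{-d}M^n\ge 2$$
for large $n$. In particular $Q(\kappa)\ne0$. By Lemma \ref{lem:Syl} there are $N$ integer polynomials $F$ of degree less than $n+d$ with $\|F\|\le|P|_1+2d$ and with distinct values at $\kappa$.

These values satisfy $|F(\kappa)|_\nu\le1$ if $\nu$ is finite and $|F(\kappa)|\ll n$ if $\nu=\infty$. By Lemma \ref{lem:box}, applied after rescaling in the second case, the difference $A$ of two of the polynomials satisfies $0<|A(\kappa)|_\nu\ll nN^{-1/\ell}\ll nM^{-n/\ell}$. Clearly $\|A\|\ll1$. Finally we multiply $A$ by a power of $X$ to make its degree $n+d$, which changes neither $\|A\|$ nor $|A(\kappa)|_\nu$.
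\end{proof}

\begin{lemma}\label{lem:round}
Let $A\in\mathbb Z[X]$ be nonconstant with $A(\kappa)\ne0$. Then there is a $T\in\mathbb Z[X]$ of degree $m=\deg A+d-1$, irreducible over $\mathbb Q$, with $\|T\|\le9(|P|_1+d\|A\|)$ and $|T(\kappa)|_\nu\le9d\,|A(\kappa)|_\nu$.
\end{lemma}
\begin{proof}
Choose $q\in\{2,3\}$ different from $\nu$. If $\nu=\infty$ let $c=1$, and if $\nu=p$ let $c\in\mathbb Z$ be a power of $p$ with $|c|_p\le|A(\kappa)|_p$. Lemma \ref{lem:Syl}(i), applied to $c(X^m+q)/q^2$, gives a $G\in\Lambda(A)$ such that
$$T:=c(X^m+q)-q^2G\in q^2\,\Pi(A).$$
Here $G$ is an integer polynomial of degree at most $m$, and $q\nmid c$. So $T$ has degree $m$ and is irreducible over $\mathbb Q$ by Eisenstein's criterion at $q$. The bound for $\|T\|$ follows from Lemma \ref{lem:Syl}(iii).

At $\kappa$ the shifts of $P$ vanish, and each of the $d$ shifts of $A$ has absolute value $|A(\kappa)|_\nu$. If $\nu=\infty$, then $T\in q^2\,\Pi(A)$ therefore gives $|T(\kappa)|\le q^2d\,|A(\kappa)|$. If $\nu=p$, then $G\in\Lambda(A)$ gives $|G(\kappa)|_p\le|A(\kappa)|_p$, and so $|T(\kappa)|_p\le\max\{|c|_p,|G(\kappa)|_p\}\le|A(\kappa)|_p$.
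\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be large. Take $A$ from Lemma \ref{lem:count} with $n=m-2d+1$, take $T$ from Lemma \ref{lem:round}, and let $\alpha_m$ be a root of $T$. Then $\alpha_m$ has degree $m>d$, so it is not conjugate to $\kappa$ and $T(\kappa)\ne0$. We have $\|T\|\ll1$ and hence $|T|_1\ll m$. As $T$ is an integer multiple of the $\mathbb Z$-minimal polynomial of $\alpha_m$,
$$m\,h(\alpha_m)\le\log M(T)\le\log|T|_1\ll\log m.$$
Lemma \ref{lem:Liou} bounds $|T(\kappa)|_\nu$ from below, and Lemmas \ref{lem:count} and \ref{lem:round} bound it from above:
$$m^{-d/\ell}M^{-m/\ell}\ll|T(\kappa)|_\nu\ll mM^{-m/\ell}.$$
The leading coefficient $t$ of $T$ is a bounded nonzero integer, so $\log|t|_\nu=O(1)$. Since $\log M=dh(\kappa)$, the formula for $L_\nu(\alpha_m,\kappa)$ follows from \eqref{eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:S} and \ref{thm:S}']
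The numbers $\alpha_m$ have distinct degrees larger than $d$, so they form a strict sequence containing no conjugate of $\kappa$. Their heights tend to $0$, and $L_\nu(\alpha_m,\kappa)$ tends to $-\frac d\ell h(\kappa)$. As $1\le\ell\le d$, this limit lies between $-dh(\kappa)$ and $-h(\kappa)<0$.
\end{proof}

\appendix
\section{Optimality of the limit}

\begin{proposition}
Every strict sequence $(\alpha_n)$ of algebraic numbers not conjugate to $\kappa$ with $h(\alpha_n)\to0$ satisfies $\liminf_{n\to\infty}L_\nu(\alpha_n,\kappa)\ge-\frac d\ell h(\kappa)$.
\end{proposition}
\begin{proof}
We may assume that no $\alpha_n$ is zero. Let $T_n$ be the $\mathbb Z$-minimal polynomial of $\alpha_n$, with degree $m_n$ and leading coefficient $t_n$. We truncate the logarithm as in \cite{BM} and in Appendix A of \cite{Sch}. For $z\in\mathbb C$ and $\delta>0$ the function $g(x)=\log\max\{\delta,|x-z|\}-\log\max\{1,|x|\}$ is continuous and bounded on $\mathbb C$, and
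$$\frac{\log|T_n(z)|}{m_n}\le h(\alpha_n)+\frac1{m_n}\sum_{\sigma:\mathbb Q(\alpha_n)\to\mathbb C}g(\sigma(\alpha_n)).$$
Apply Theorem \ref{thm:Bilu} and let $\delta\to0$. By monotone convergence and Jensen's formula, the upper limit of the left side is at most $\log\max\{1,|z|\}$. Thus
$$\frac{\log|T_n(\kappa)|_w}{m_n}\le\log\max\{1,|\kappa|_w\}+o(1)$$
at each infinite place $w$ of $\mathbb Q(\kappa)$. At the finite places this holds without the error term. We sum with weights $d_w$ over all places except the one given by $|\cdot|_\nu$. The product formula then yields $-\ell\log|T_n(\kappa)|_\nu/m_n\le dh(\kappa)+o(1)$. Since $\bigl|\log|t_n|_\nu\bigr|\le\log t_n\le m_nh(\alpha_n)$, the claim follows from \eqref{eq:avg}.
\end{proof}

\end{document}
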